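\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{definition}{Definition}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\waste}{\operatorname{waste}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\B}{\mathsf B}

\title{LOCAL LLL in $\poly(\log\log n)$ Rounds\\ via Speculative Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Flin, Ghaffari, Halld\'orsson, Maus,
and Nolin that the Lov\'asz Local Lemma with criterion $pd^{1000}<1$ can be
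solved in $\poly(\log\log n)$ randomized LOCAL rounds. Our algorithm is a
Moser--Tardos process that may also resample unviolated events, at a price
that rises from phase to phase. The proof needs no recursion, no conditional
probabilities, and no other LLL solver.

\medskip
\noindent\textbf{AI Statement:} This paper, including its proof, was written
by an AI model.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}\label{sec:introduction}

The Lov\'asz Local Lemma (LLL) is a basic primitive of distributed graph
algorithms. If a randomized algorithm errs at each node with sufficiently small
probability, and its errors can be detected locally, then an LLL solver can
select random bits on which it errs nowhere~\cite{CP19}.

For a decade, the round complexity of the general LLL under a polynomial
criterion was known only to lie between $\Omega(\log\log n)$~\cite{BFH16} and
$O(\log n)$~\cite{CPS17}. Flin, Ghaffari, Halld\'orsson, Maus, and
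Nolin~\cite{FGHMN26} recently lowered the upper bound to $\poly(\log\log n)$.
Their algorithm is recursive. Each level builds a helper LLL with a larger
criterion exponent, and then repairs the helper's solution by solving a third
LLL.

In this paper, we prove their theorem by resampling events of the original
instance only. We first fix the setting.

\paragraph{The LOCAL model.}
The processors are the vertices of a graph~\cite{Lin92}. They know a bound $n$
on their number, and each has private randomness and a unique identifier. We
may take identifiers to have $O(\log n)$ bits, by drawing new ones at random
if necessary. In one round, every vertex exchanges messages with its
neighbors. Only rounds are counted; message sizes and local computation are
unlimited.

\paragraph{The LLL problem.}
We are given independent random variables and a graph $G$ with at most $n$
vertices and maximum degree at most $d$. Each vertex $v$ holds a bad event
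$A_v$ of probability at most $p$, determined by a set $V_v$ of variables whose
distributions $v$ knows. Distinct vertices whose events share a variable are
adjacent. The vertices know $p$ and $d$ and communicate on $G$. Each $v$ must
output values for $V_v$, consistently with the other vertices, so that no bad
event occurs.

\begin{theorem}[\cite{FGHMN26}]\label{thm:main}
For every constant $\gamma>0$, there is a $\poly(\log\log n)$-round randomized
LOCAL algorithm that solves every LLL problem with $d\ge2$ and $pd^{1000}<1$
with probability at least $1-n^{-\gamma}$.
\end{theorem}

Our proof gives $O((\log\log n)^9)$ rounds, a bound we have not tried to
improve. It treats all degrees alike. It imports two standard graph
algorithms, for ruling sets and for network decomposition, and everything that
concerns the LLL is proved from scratch. Section~\ref{sec:preliminaries} sets
up notation and Section~\ref{sec:proof} contains the proof. The argument builds
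on ideas of Moser and Tardos~\cite{MT10}, Davies-Peck~\cite{Dav25}, and Balliu
et al.~\cite{BBD25}. We describe these in Section~\ref{sec:context}, where we
also compare our proof with the original one.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Graph notations.}
We write $\B_H(v,r)$ for the set of vertices at distance at most $r$ from $v$
in a graph $H$, and similarly $\B_H(S,r)$ for a set $S$. In $H^r$, two distinct
vertices are adjacent when their $H$-distance is at most $r$. A set is
\emph{$r$-independent} in $H$ if it is independent in $H^r$. The \emph{weak
diameter} of a set in $H$ is the largest $H$-distance between two of its
vertices. ``W.h.p.'' means with probability at least $1-n^{-a}$, for a constant
$a$ of our choice.

\paragraph{Resampling notations.}
A \emph{resampling table}~\cite{MT10} lists independent samples
$Y^0,Y^1,Y^2,\dots$ of every variable $Y$. A \emph{schedule} $\sigma$ is any
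finite sequence of vertices of $G$, with repetitions allowed. Its $|\sigma|$
terms are called \emph{steps}. To run a schedule, start each variable $Y$ at
$Y^0$ and perform the steps in order. A step at $v$ \emph{reads} the current
entries of the variables in $V_v$, and then moves each of these variables to
its next entry. The \emph{status} of the step is \emph{useful} if $A_v$ occurs
(is \emph{violated}) on the entries read, and \emph{wasted} otherwise.

We denote the assignment at the end of the run by $x(\sigma)$. We write
$\sigma\tau$ for concatenation, and $\waste(\tau\mid\sigma)$ for the number of
steps of $\tau$ that are wasted in the run of $\sigma\tau$. The \emph{support}
$\supp\sigma$ is the set of vertices occurring in $\sigma$. A schedule is
\emph{connected} if $G[\supp\sigma]$ is connected. Each component of
$G[\supp\sigma]$ gives a subsequence of $\sigma$, which we call a
\emph{component} of $\sigma$.

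Only steps at $u$ and its neighbors move variables of $V_u$. This gives the
following fact.

\begin{observation}[Locality]\label{obs:locality}
Inserting or deleting steps at vertices outside $\B_G(u,1)$ does not change the
status of any step at $u$.
\end{observation}

We also need a standard tool from the shattering framework~\cite{BEPS16}.

\begin{lemma}[Covers of shattered graphs; a corollary of~\cite{GV07,SEW13,RG20,GGR21}]
\label{lem:cover}
Let $K\ge2$ and $r\ge1$ be known integers, and put $\ell=\log K+\log\log n$.
Let $H$ be a graph with at most $n$ vertices in which no component contains an
$r$-independent set of more than $K$ vertices. In $O(r\ell^6)$ rounds, we can
w.h.p.\ compute sets $W_1,\dots,W_C\subseteq V(H)$ such that
\begin{itemize}
\item[(a)] every ball $\B_H(v,r)$ is contained in some $W_i$, and
\item[(b)] every component of every $H[W_i]$ has weak diameter $O(r\ell^3)$ in $H$.
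\end{itemize}
The number $C=O(\log K)$ depends only on $K$.
\end{lemma}

The sets $W_i$ are the enlarged color classes of a network decomposition of a
ruling set. Appendix~\ref{sec:proof-cover} gives the details.

\section{Proof}\label{sec:proof}

\subsection{Proof outline}\label{sec:outline}

The Moser--Tardos algorithm takes only useful steps, so it has to follow a long
chain of resamplings one link at a time. We allow wasted steps as well, which
lets us start such a chain at many places at once. A constant fraction of waste
does no harm to the usual witness-tree count: w.h.p., every connected schedule
with a constant fraction of useful steps has at most $K=O(\log n)$ steps
(Lemma~\ref{lem:short}). This is the only property of the table that we use.

The algorithm first identifies the \emph{active} vertices, those that lie on a
mostly useful schedule of small diameter. These form a shattered graph, which
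we cover by sets $W_1,\dots,W_C$ using Lemma~\ref{lem:cover}. Then we build a
schedule in $C$ phases. Phase $i$ appends steps inside $W_i$ so as to maximize
\[
 (\text{number of new steps})-(i+2)\cdot(\text{number of new wasted steps}).
\]

Suppose that $A_v$ is violated at the end. Consider the steps taken after phase
$i$, followed by one more step at $v$. At most $K$ of them are connected to
$v$, so some small ball around $v$ has only a tiny fraction of its steps near
its boundary. The later phases charged at least $i+3$ for a wasted step. The
steps in the ball are therefore profitable at the price $i+2$, even if all
those near the boundary go to waste. For $i=0$, this shows that $v$ is active.
Hence the surroundings of $v$ lie in some $W_i$, and phase $i$ missed an
improvement, which is a contradiction.

\subsection{Connected schedules with many useful steps are short}\label{sec:short}

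\begin{lemma}\label{lem:short}
Suppose that $d\ge2$ and $pd^{1000}<1$, and let $K\ge2$ be an integer. With
probability at least $1-n2^{-K}$, the table has the following property:
\begin{equation}\tag{$\star$}\label{eq:star}
 \textit{every connected schedule $\sigma$ with at least $|\sigma|/50$ useful
 steps has $|\sigma|\le K$.}
\end{equation}
\end{lemma}

\begin{proof}
Say that two steps \emph{conflict} if their vertices are equal or adjacent.
Take a schedule that contradicts~\eqref{eq:star}. Choose a rooted spanning tree
of its support, and append each vertex of the support once more, children
before parents. This at most doubles the length. The new schedule has $t>K$
steps, at least $t/100$ of them are useful, and every step but the last
conflicts with a later one.

Arrange these $t$ steps in a witness tree, as in~\cite{MT10}. The last step is
the root. Going backwards in time, make each step a child of a deepest later
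step that conflicts with it. Label each node with its vertex, and mark the
useful ones. Of two conflicting steps, the earlier one is strictly deeper.
Thus the labeled tree alone determines which entries are read: for $Y\in V_u$,
a node labeled $u$ reads $Y^j$, where $j$ is the number of deeper nodes whose
variable sets contain $Y$. No entry is read twice in a run. Hence, for a fixed
marked tree of this form, the probability that every marked node reads
violating values is at most $p^{t/100}$.

There are at most $4^t$ rooted trees with $t$ nodes, at most $n(d+1)^t$
labelings in which each node conflicts with its parent, and at most $2^t$
markings. Since $8(d+1)p^{1/100}\le8(d+1)d^{-10}\le1/2$, the probability
that~\eqref{eq:star} fails is at most $n\sum_{t>K}2^{-t}=n2^{-K}$.
\end{proof}

\subsection{Speculative resampling with rising prices}\label{sec:resampling}

\begin{lemma}[Speculative resampling]\label{lem:resampling}
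Let $K\ge2$ be a known integer, and put $\ell=\log K+\log\log n$. Fix a table
satisfying~\eqref{eq:star}, and suppose that every vertex knows the entries of
its variables. Then a solution of the LLL problem can be computed w.h.p.\ in
$O(\ell^9)$ rounds.
\end{lemma}

\begin{proof}
Let $C=O(\log K)$ be as in Lemma~\ref{lem:cover}, and set
\[
 R=2(C+3)^2\lceil\log_2(K+1)\rceil=O(\ell^3).
\]
Part I defines the active vertices and shows that Lemma~\ref{lem:cover} applies
to them. Part II gives the algorithm, and Part III proves that its output is a
solution.

\subsubsection*{Part I --- Active vertices}

\begin{definition}[Cascade, active vertex]
A \emph{cascade} is a connected schedule with at most $K$ steps, more than half
of them useful, whose support induces a subgraph of diameter at most $2R$. A
vertex is \emph{active} if it occurs in some cascade. Let $H$ be the subgraph
of $G$ induced by the active vertices.
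\end{definition}

\begin{claim}\label{clm:shatter}
Every $(8R+1)$-independent set $S$ within one component of $H$ has $|S|\le K$.
\end{claim}

\begin{proof}
All distances in this proof are in $H$. We may assume that $|S|\ge2$ and that
$S$ is maximal in its component. Then every vertex of the component is within
distance $8R+1$ of $S$, so $H^{16R+3}[S]$ is connected. Replacing the edges of
a spanning tree by shortest paths gives a connected set $Z\supseteq S$ in $H$
with $|Z|\le(16R+3)|S|$.

Fix $s\in S$. The set $Z$ has a vertex at each distance $0,1,\dots,2R$ from
$s$. Choose a cascade through each of these $2R+1$ vertices. The distances from
$s$ to the vertices of one cascade form an interval of integers, with no more
elements than the cascade has steps. Scan these intervals from longest to
shortest, and keep an interval if it is at distance at least $2$ from all those
kept so far. A discarded interval is within distance $1$ of a kept interval $I$
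that is at least as long, so it lies in the interval of $3|I|$ integers
concentric with $I$. The kept cascades therefore have at least $(2R+1)/3$ steps
in total.

Do this for every $s\in S$. The supports of any two kept cascades are disjoint
and nonadjacent. For the same $s$, this holds by the choice of intervals. For
different $s$, it holds because the cascades of $s$ lie in $\B_H(s,4R)$. So, by
locality, concatenating all kept cascades changes no status. This gives a
schedule with $m\ge(2R+1)|S|/3$ steps, at least $m/2$ of them useful. Now append
every vertex of $Z$ once. The result is connected, and it has at most $25m$
steps because $|Z|\le24m$. By~\eqref{eq:star}, it has at most $K$ steps, and so
$|S|\le|Z|\le K$.
\end{proof}

\subsubsection*{Part II --- The algorithm}

Compute $H$, and apply Lemma~\ref{lem:cover} to it with $r=8R+1$, as
Claim~\ref{clm:shatter} permits. Assume from now on that this succeeds, and let
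$W_1,\dots,W_C$ be the resulting sets. Start from the empty schedule
$\sigma_0$, and perform the following for $i=1,\dots,C$.
\begin{quote}
\textbf{Phase $i$.} A \emph{candidate} is a schedule, possibly empty, with
support in $W_i$ and at most $K$ steps at each vertex. Choose a candidate
$\tau_i$ that maximizes
\[
 \score_i(\tau)=|\tau|-(i+2)\waste(\tau\mid\sigma_{i-1}),
\]
and set $\sigma_i=\sigma_{i-1}\tau_i$.
\end{quote}
The output is $x(\sigma_C)$.

\paragraph{Round complexity.}
A vertex decides whether it is active in $O(R)$ rounds, by exhaustive search.
The cover takes $O(R\ell^6)$ rounds. Distinct components of $H[W_i]$ are
nonadjacent in $G$. So, by locality, the score of a candidate is the sum of the
scores of its restrictions to these components, and each component can maximize
on its own. By Lemma~\ref{lem:cover}(b), in $O(R\ell^3)$ rounds the vertex with
the smallest identifier can collect the component, try all its candidates, and
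announce a best one. Every vertex then tells its neighbors how many steps it
took, so that all vertices know the current entries of their variables. The
total is $O(R\ell^6+CR\ell^3)=O(\ell^9)$ rounds.

\subsubsection*{Part III --- No event remains violated}

Suppose that $A_v$ is violated under $x(\sigma_C)$. Then the last step of the
schedule $\sigma^*=\tau_1\cdots\tau_C\,v$ is useful.

\begin{claim}\label{clm:small}
The component of $\sigma^*$ that contains $v$ has at most $K$ steps.
\end{claim}

\begin{proof}
Suppose that a component of $\tau_j$ has $a$ steps, of which $w$ are wasted in
$\sigma^*$. By locality, deleting it from $\tau_j$ changes $\score_j$ by
$(j+2)w-a$. Since $\tau_j$ is optimal, $w\le a/2$. The component of $\sigma^*$
that contains $v$ consists of the last step and some whole components of
$\tau_1,\dots,\tau_C$. Hence at least half of its steps are useful. By
locality, this remains true when it is run alone, so~\eqref{eq:star} applies.
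\end{proof}

\begin{claim}\label{clm:ball}
For every $i\in\{0,\dots,C\}$, the schedule $\pi=\tau_{i+1}\cdots\tau_C\,v$ has
a subsequence $\rho$ such that $v\in\supp\rho$, all vertices of $G[\supp\rho]$
are within distance $R$ of $v$ in that graph, and
\[
 |\rho|>(i+2)\waste(\rho\mid\sigma_i).
\]
\end{claim}

\begin{proof}
Let $B_r$ be the ball of radius $r$ around $v$ in $G[\supp\pi]$. Let $\rho_r$
consist of the steps of $\pi$ in $B_r$, and put $m_r=|\rho_r|$. By
Claim~\ref{clm:small}, $1\le m_0\le m_1\le\dots\le K$. We first show that, for
$r\ge1$,
\begin{equation}\label{eq:waste}
 \waste(\rho_r\mid\sigma_i)\le\frac{m_r}{i+3}+m_{r+1}-m_{r-1}.
\end{equation}

Fix a phase $j>i$. Let $\tau_j$ have $a_j$ steps in $B_r$, of which $w_j$ are
wasted in $\sigma^*$, and let it have $b_j$ steps in $B_{r+1}\setminus B_r$.
Delete the $a_j$ steps from $\tau_j$. By locality, of the remaining steps only
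those in $B_{r+1}\setminus B_r$ can change status. Thus $\score_j$ changes by
at least $(j+2)(w_j-b_j)-a_j$. Since $\tau_j$ is optimal and $j+2\ge i+3$, we
get $w_j\le a_j/(i+3)+b_j$.

Sum this over $j>i$, and recall that the last step of $\pi$ is useful. It
follows that at most $m_r/(i+3)+m_{r+1}-m_r$ steps of $\rho_r$ are wasted in
$\sigma^*=\sigma_i\pi$. Passing from $\sigma_i\pi$ to $\sigma_i\rho_r$ deletes
no step at or adjacent to a vertex of $B_{r-1}$. So it changes the status of at
most $m_r-m_{r-1}$ steps of $\rho_r$. This proves~\eqref{eq:waste}.

If none of $\rho_1,\dots,\rho_R$ satisfies the claim, then
$\waste(\rho_r\mid\sigma_i)\ge m_r/(i+2)$ for $1\le r\le R$. Together
with~\eqref{eq:waste}, this gives
\[
 m_{r+1}\ge m_{r-1}+\frac{m_r}{(i+2)(i+3)}
 \ge\Bigl(1+\frac1{(C+3)^2}\Bigr)m_{r-1}.
\]
Apply this for $r=1,3,\dots,R-1$, and use $(1+1/M)^M\ge2$ with $M=(C+3)^2$. We
obtain $m_R\ge2^{\lceil\log_2(K+1)\rceil}>K$, a contradiction.
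\end{proof}

We use Claim~\ref{clm:ball} twice. For $i=0$, the schedule $\rho$ wastes fewer
than half of its steps when run alone, and $|\rho|\le K$ by
Claim~\ref{clm:small}. So $\rho$ is a cascade, and $v$ is active.

By Lemma~\ref{lem:cover}(a), there is now an $i\ge1$ with
$\B_H(v,R)\subseteq W_i$. Take $\rho$ for this $i$. All vertices of $\sigma^*$
are active, so $\supp\rho\subseteq\B_H(v,R)\subseteq W_i$. Moreover,
$\tau_i\rho$ is a subsequence of $\sigma^*$, so by Claim~\ref{clm:small} it has
at most $K$ steps at each vertex of $\supp\rho$. Hence $\tau_i\rho$ is a
candidate in phase $i$. But
\[
 \score_i(\tau_i\rho)
 =\score_i(\tau_i)+|\rho|-(i+2)\waste(\rho\mid\sigma_i)
 >\score_i(\tau_i),
\]
contrary to the choice of $\tau_i$. Therefore no event is violated under
$x(\sigma_C)$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
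We may assume $n\ge2$. Set $K=\lceil(\gamma+2)\log_2n\rceil$. The vertices whose
events use a given variable form a clique in $G$. The one with the smallest
identifier samples that variable's entries and sends them to the others. (The
algorithm looks only at the first $(d+1)CK+1$ entries.) We then run the
algorithm of Lemma~\ref{lem:resampling} with fresh randomness, stopping it when
its budget of $O((\log\log n)^9)$ rounds is used up.

By Lemma~\ref{lem:short}, property~\eqref{eq:star} fails with probability at
most $n^{-\gamma-1}$. For every table that satisfies it, the algorithm can be
made to fail with probability at most $n^{-\gamma-1}$. The total failure
probability is at most $n^{-\gamma}$.
\end{proof}

\section{Further Context and Related Work}\label{sec:context}

\subsection{History of the distributed LLL}

The LLL is due to Erd\H{o}s and Lov\'asz~\cite{EL75}. Beck~\cite{Bec91} gave
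the first algorithm for it and introduced what is now called shattering. Moser
and Tardos~\cite{MT10} analyzed resampling, which gives $O(\log^2n)$ rounds in
LOCAL, and Chung, Pettie, and Su~\cite{CPS17} reached $O(\log n)$ under a
polynomial criterion.

Fischer and Ghaffari~\cite{FG17} and Ghaffari, Harris, and Kuhn~\cite{GHK18}
obtained sublogarithmic algorithms for small $d$. With the network
decomposition of Rozho\v{n} and Ghaffari~\cite{RG20}, this line of work gives
$O(d^2)+\poly(\log\log n)$ rounds, and Davies~\cite{Dav23} reduced the first
term to $O(d/\log d)$. Flin et al.~\cite{FGHMN26} removed the dependence on $d$.
Their paper also derives applications to coloring, splitting, and error
reduction.

\subsection{Relation to previous techniques}

\paragraph{Exponent amplification.}
The proof in~\cite{FGHMN26} recurses through $O(\log\log\log n)$ helper
instances, defined by the conditional probabilities of events after some values
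are erased. Each level calls two subroutines. The first refines a ruling set by
repeated use of a maximal independent set algorithm~\cite{Gha16}. The second
solves an LLL under an exponential criterion, using another erasure argument,
shattering, and the deterministic LLL algorithm of~\cite{RG20}, which in turn
derandomizes Moser--Tardos. Small degrees are handled separately by the
algorithm of~\cite{FG17}. Several of these steps rely on the corrected
shattering analyses of~\cite{GHMN26}.

Of the imported results, we keep only the initial ruling set and network
decomposition. Outside Lemma~\ref{lem:cover}, our one probabilistic argument is
the union bound of Lemma~\ref{lem:short}. Shattering and correctness both follow
deterministically from~\eqref{eq:star}.

\paragraph{Witness trees and ball growing.}
Resampling tables and witness trees come from~\cite{MT10}, and
Lemma~\ref{lem:short} is a variant of the count given there. The closest
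earlier work on the LLL is by Davies-Peck~\cite{Dav25}. He applied ball growing
to witness trees, observing that a tree remains unlikely when its few boundary
nodes are disregarded. He deduced that the events at risk of late resampling
can be recognized within radius $O(\log\log n)$, that they shatter, and that
they admit a good network decomposition. Our active vertices play the role of
these events. His algorithm then runs the process of~\cite{CPS17} on them, which
gives $O(\log\log n)$ rounds on average over the nodes but $O(\log n)$ in the
worst case. Our algorithm actually performs wasted steps, and this is what
removes the long chains. The interval selection in Claim~\ref{clm:shatter} is
the classical Vitali covering argument.

\paragraph{Rising thresholds.}
The rising price is adapted from the algorithm of Balliu, Boudier, d'Amore,
Kuhn, Olivetti, Schmid, and Suomela~\cite{BBD25} for locally optimal cuts and
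other local potential problems. They demand a larger relative gain in each
phase, and argue that a chain of later improvements would contain a local
improvement that an earlier phase would have taken. Claim~\ref{clm:ball}
follows this reasoning. Their bound is polynomial in $\log n$ and in the
degree, and we do not invoke it. The new step here is to cast the LLL as an
optimization over schedules with wasted steps. Balls can then be measured in
steps, so the degree drops out and $K=O(\log n)$ takes the place of $n$. Taking
an exact optimum in each phase lets a single ball-growing argument suffice.

\appendix
\section{Proof of the Preliminary Lemma}\label{sec:proof-cover}

We use the following two published results.

\begin{itemize}
\item \emph{Ruling sets}~\cite{GV07,SEW13}. In any graph with at most $n$
vertices, one can compute w.h.p., in $O(\log\log n)$ rounds, an independent set
that is within distance $\beta=O(\log\log n)$ of every vertex.

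\item \emph{Network decomposition}~\cite{RG20}, with the bounds
of~\cite{GGR21}. In any graph with at most $K$ vertices and $b$-bit identifiers,
one can deterministically color the vertices with $C=O(\log K)$ colors so that
each component of each color class has weak diameter $O(\log^2K)$. This takes
$O(\log^5K+\log^4K\log^*b)$ rounds.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Compute a ruling set $S$ of $H^r$. It is $r$-independent in $H$, and every
vertex is within $H$-distance $\beta r$ of it. Let $J=H^{(2\beta+3)r}[S]$. Each
component of $J$ lies in one component of $H$, so it has at most $K$ vertices.
Compute a network decomposition of all components of $J$ in parallel, and let
$S_1,\dots,S_C$ be the color classes. One round on $J$ costs $O(\beta r)$ rounds
on $H$, so all this takes $O(r\ell^6)$ rounds. Set
\[
 W_i=\B_H\bigl(S_i,(\beta+1)r\bigr).
\]
Every vertex $v$ is within distance $\beta r$ of some $S_i$, and then
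$\B_H(v,r)\subseteq W_i$. This proves (a).

For (b), assign to each vertex of $W_i$ a center in $S_i$ within distance
$(\beta+1)r$. The centers of two adjacent vertices are at distance at most
$2(\beta+1)r+1\le(2\beta+3)r$, so they are equal or adjacent in $J$. Thus all
centers used by one component of $H[W_i]$ lie in one component of $J[S_i]$.
That component of $H[W_i]$ therefore has weak diameter
$O(\beta r\log^2K)=O(r\ell^3)$ in $H$.
\end{proof}

\end{document}
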